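\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{problem}{Problem}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\gen}{{\rm gen}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

\title[Generating automorphism groups of arc-transitive graphs]
{Finite arc-transitive graphs whose automorphism groups need many generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the number of generators needed by the automorphism group of a finite
connected arc-transitive graph of valency $d$. Barbieri and Spiga asked whether
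this number is bounded in terms of $d$. We show that it is bounded precisely when
$d\leq4$ or $d$ is prime. For every other $d$, and all large $n$, we construct such
a graph with at most $n$ vertices whose full automorphism group needs at least
$n^{1/(3d)}$ generators. For arc-transitive subgroups we show that the maximum is
$n/(\log n)^{1/2+o(1)}$ in each of these valencies. For vertex-transitive graphs the
number of generators is bounded precisely when $d\leq3$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Since Tutte's work on cubic graphs \cite{Tu}, much of the study of arc-transitive
graphs has concerned the extent to which the valency controls the automorphism
group. An arc-transitive group on a connected graph is generated by a vertex
stabiliser and one further element, so a bound on the order of the stabiliser
gives a bound on the number of generators. The second bound can survive when the
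first fails: in valency four the stabilisers can be arbitrarily large, but ten
generators always suffice. Barbieri and Spiga \cite{BS} observed this, and showed
that there is no bound in valency $4p$, for any prime $p$. Their groups are not the
full automorphism groups of their graphs, and they asked
\cite[Problem 3]{BS} whether the number of generators of the full automorphism
group is bounded by a function of the valency. In this paper we answer their
question for every valency, and show that whenever there is no bound the growth
is polynomial in the number of vertices. We discuss related work in
Subsection~\ref{sub:compare}.

\medskip\noindent
{\bf Two growth functions:}\quad
Graphs are simple and undirected, and are finite unless we say otherwise. An
\emph{arc} is an ordered pair of adjacent vertices. For a group $G$, let $\gen(G)$
be the least size of a generating set. Let $a_d(n)$ be the maximum of
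$\gen(\Aut(\Ga))$ over all connected arc-transitive graphs $\Ga$ of valency $d$ with
at most $n$ vertices, and let $g_d(n)$ be the maximum of $\gen(G)$ over all
arc-transitive subgroups $G\leq\Aut(\Ga)$ of these graphs. Thus
$a_d(n)\leq g_d(n)$, and the question of Barbieri and Spiga is whether $a_d$ is
bounded.

\medskip\noindent
{\bf Results:}\quad
We first determine $g_d(n)$, up to a factor of order $\log\log n$, in every valency
for which it is unbounded.

\begin{theorem}\label{thm1}
Let $d\geq6$ be composite. There are positive constants $\kappa_1,\kappa_2$, depending
at most on $d$, such that for all sufficiently large $n$,
\[
\frac{\kappa_1\,n}{\sqrt{\log n}\,\log\log n}\ \leq\ g_d(n)\ \leq\
\frac{\kappa_2\,n}{\sqrt{\log n}}.
\]
\end{theorem}

The upper bound is the theorem of Lucchini, Menegazzo and Morigi \cite{LMM} that
every transitive permutation group of degree $n\geq 2$ can be generated by
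$O(n/\sqrt{\log n})$ elements. So arc-transitive groups of valency six already need
almost as many generators as arbitrary transitive groups.

The graphs used for Theorem~\ref{thm1} are lexicographic products. They have many
additional automorphisms, and the proof gives no lower bound for $a_d$. Our main
result requires a different construction.

\begin{theorem}\label{thm2}
Let $d$ be a positive integer.
\begin{enumerate}
\item[(a)] If $d\leq4$ or $d$ is prime, then $a_d$ and $g_d$ are bounded.
\item[(b)] For every other $d$, we have $a_d(n)\geq n^{1/(3d)}$ for all sufficiently
large $n$.
\end{enumerate}
\end{theorem}

Part (a) follows from known results (see Lemma~\ref{lem:bounded}), and our
contribution is part (b). A variant of the construction settles the same question
for vertex-transitive graphs.

\begin{corollary}\label{cor:vt}
The number $\gen(\Aut(\Ga))$ is bounded over all connected vertex-transitive graphs
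$\Ga$ of valency $d$ if and only if $d\leq3$. If $d\geq4$ then, for all sufficiently
large $n$, there is such a graph with at most $n$ vertices and
$\gen(\Aut(\Ga))\geq n^{1/8}$.
\end{corollary}

Theorem~\ref{thm1} is proved in Section~\ref{sec:lex}, Theorem~\ref{thm2} in
Section~\ref{sec:main}, and Corollary~\ref{cor:vt} in Section~\ref{sec:vt}. We have
not determined the best exponent in Theorem~\ref{thm2}(b).

\begin{problem}
For composite $d\geq6$, decide whether $a_d(n)=n^{1-o(1)}$, and whether
$g_d(n)=o(n/\sqrt{\log n})$.
\end{problem}

\subsection{Comparison with earlier work}\label{sub:compare}
The examples in \cite{BS} use a power of the augmentation ideal of an abelian
$p$-group of rank two, acting on a lexicographic product, and give a lower bound of
order $\sqrt n$ for $g_{4p}(n)$. For Theorem~\ref{thm1} we use the same idea with
quotients of a free group. The extremal transitive $p$-groups of Kov\'acs and Newman
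\cite{KN} are in the same spirit.

Poto\v{c}nik and Spiga \cite{PS} studied whether a prescribed group of automorphisms
lifts to the full automorphism group of a finite regular cover. Spiga has recently
proved that it does, for all connected graphs of minimum valency at least two other
than cycles (see the account in \cite{VS}). Applied to the examples in \cite{BS},
this shows that $a_{4p}$ is unbounded. That deduction does not by itself give a rate
of growth, or treat the other valencies. We do not use the lifting theorem.

For Theorem~\ref{thm2} we encode a system of linear equations in a graph, so that
the solutions act as automorphisms. This device is familiar from the graphs of
Praeger and Xu \cite{PX} and of Cai, F\"urer and Immerman \cite{CFI}. Here the
solution space must need many generators as a module, while only one new unknown
may appear along each edge. We achieve this with an algebra whose relations are all
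detected on a subspace of dimension four, and whose socle has exponentially large
dimension.

\section{Lexicographic products and the proof of Theorem~\ref{thm1}}\label{sec:lex}

\subsection{Notation and preliminaries}\label{sub:notation}
Groups act on the right, $C_V(X)$ is the space of fixed points of a group $X$ on a
module $V$, and $X'$ is the derived subgroup of $X$. By Schreier's formula, if $G$ has a
subgroup of index at most $t$ with an elementary abelian quotient of rank $r$, then
\begin{equation}\label{eq:schreier}
\gen(G)\geq r/t.
\end{equation}

Every composite $d\geq6$ can be written as $d=kp$ with $p$ prime and $k\geq3$. We fix
such $k$ and $p$, and put
\[
\La=\la s_i\ (i\in\ZZ_k)\mid s_i^2=1\ra .
\]
Let $\rho$ be the automorphism $s_i\mapsto s_{i+1}$ of $\La$. Suppose that $L$ is a
$\rho$-invariant normal subgroup of finite index, containing no nontrivial element
of length at most two. Let $\Sigma(L)$ be the Cayley graph with vertex set $\La/L$ and
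edges $\{g,s_ig\}$, and give such an edge the \emph{colour} $i$. This graph is
connected of valency $k$. The group $\La/L$ acts on it by right multiplication, and
$(\La/L)\rtimes\la\rho\ra$ is arc-transitive.

\begin{lemma}\label{lem:bounded}
Let $G$ be an arc-transitive group of automorphisms of a connected graph of valency
$d$.
\begin{enumerate}
\item[(a)] If $d\leq4$ then $\gen(G)\leq10$. This also holds for infinite graphs,
provided that the vertex stabilisers are finite.
\item[(b)] If $d$ is prime then $\gen(G)$ is bounded in terms of $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is recorded in \cite[Section 1]{BS}, and rests on the classifications of
amalgams in \cite{Dj,DM,Po}. If $d$ is prime then, by work of Trofimov and Weiss, the
order of a vertex stabiliser is bounded in terms of $d$ (see \cite{PSV}). Part (b)
follows, since $G$ is generated by a vertex stabiliser and one more element.
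\end{proof}

\subsection{The examples}
The subgroup $\La_1$ of words of even length is free on the $k-1\geq2$ elements
$s_0s_i$, $i\neq0$. Let $\La_1\geq\La_2\geq\cdots$ be its series of dimension subgroups
over $\FF_p$. The factors are elementary abelian and are centralised by $\La_1$.
Their direct sum is a free restricted Lie algebra \cite{Laz}, so by Witt's formula
$\La_i/\La_{i+1}$ has rank at least $2^{i-1}/i$ for $i\geq4$.

\begin{construction}\label{con:lex}
Let $t\geq2$, and let $L$ be a $\rho$-invariant normal subgroup of $\La$ with
$\La_{t+1}\leq L\leq\La_t$. Put $P=\La_1/L$, let $I$ be the augmentation ideal of
$\FF_pP$, and choose $h$ with $I^h\neq0$. Let $\Ga$ have vertex set
$(\La/L)\times\FF_p$, with $(g,x)$ adjacent to $(g',x')$ whenever $g,g'$ are adjacent in
$\Sigma(L)$. The module $U$ of all functions $u:\La/L\to\FF_p$ acts on $\Ga$ by
$(g,x)\mapsto(g,x+u(g))$. Let
\[
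G=UI^h\rtimes\big((\La/L)\rtimes\la\rho\ra\big).
\]
\end{construction}

\begin{lemma}\label{lem:lex}
The graph $\Ga$ of Construction~$\ref{con:lex}$ is connected, of valency $kp$ and
order $2p|P|$. The group $G$ is arc-transitive, and
$\gen(G)\geq\dim(I^h/I^{h+1})/k$.
\end{lemma}

\begin{proof}
The first assertion is clear. The group $P$ is normal of index $2k$ in
$(\La/L)\rtimes\la\rho\ra$, so the latter preserves $UI^h$. The graph $\Sigma(L)$ is
bipartite and $P$ is regular on each part, so $UI^h=I^h\oplus I^h$ with one summand
supported on each part. Each summand is nonzero and $P$-invariant, and hence takes
every value at each vertex of its part. Thus $UI^h$ takes every pair of values at
two adjacent vertices, and $G$ is arc-transitive. Finally $UI^h\rtimes P$ maps onto
$UI^h/UI^{h+1}$, and we apply \eqref{eq:schreier}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}
A chief factor of $\La\rtimes\la\rho\ra$ between $\La_{t+1}$ and $\La_t$ is an
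irreducible module for a group of order $2k$, so has order at most $p^{2k}$. Hence for
every large $n$ we may choose $t$ and $L$ with $np^{-2k}<2p|P|\leq n$. Write $|P|=p^e$.
Since $e$ is at least the rank of $\La_{t-1}/\La_t$, we have $t=O(\log\log n)$.

By Jennings' theorem \cite{Je}, there are integers $w_1,\dots,w_e$ between $1$ and $t$
such that
\[
\sum_{h}\dim(I^h/I^{h+1})\,x^h=\prod_{i=1}^e\big(1+x^{w_i}+\dots+x^{(p-1)w_i}\big).
\]
After division by $|P|$, the coefficients give the distribution of a sum of $e$
independent integer-valued random variables. Its variance is at most $p^2t^2e$. By
Chebyshev's inequality, at least three quarters of the mass lies on at most
$4pt\sqrt e+1$ integers. So for some $h$,
\[
\dim(I^h/I^{h+1})\geq\frac{3|P|}{4(4pt\sqrt e+1)}.
\]
The lower bound now follows from Lemma~\ref{lem:lex}, and the upper bound from
\cite{LMM}. \qed

\section{Proof of Theorem~\ref{thm2}}\label{sec:main}

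We keep the notation $k,p,\La,\rho$ of Subsection~\ref{sub:notation}. We first
construct the graphs, then show that a certain group has bounded index in the full
automorphism group, and finally show that this group needs many generators.

\subsection{A module with many fixed points}

\begin{notation}\label{not:H}
Let $m\geq5$ be odd if $p=2$, and a power of $2$ if $p$ is odd. Let $E=\FF_p^m$, with
basis $e_0,\dots,e_{m-1}$, and define $e_i$ for all $i\in\ZZ$ by $e_{i+m}=-e_i$. Define
linear involutions $\tau,\sigma$ and an affine involution $\alpha$ of $E$ by
\[
\tau:e_i\mapsto-e_{1-i},\qquad \sigma:e_i\mapsto-e_{-i},\qquad \alpha:x\mapsto e_0-x.
\]
Put $\gamma=\sigma\tau$, $D=\la\sigma,\tau\ra$ and $H=\la\sigma,\tau,\alpha\ra$. For
$j\in\ZZ_k$, let $\pi_j:\La\to H$ be the epimorphism sending $s_j,s_{j+1},s_{j+2}$ to
$\tau,\sigma,\alpha$ respectively, and the other generators to $1$.
\end{notation}

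We have $\gamma:e_i\mapsto e_{i+1}$ and $\gamma^m=-1$. So $D$ is dihedral, of order $2m$
if $p=2$ and $4m$ if $p$ is odd. The elements $(\alpha\sigma)^2$ and $(\alpha\tau)^2$ are
the translations by $-2e_0$ and $-e_0-e_1$, and hence
\begin{equation}\label{eq:orders}
(\alpha\sigma)^{2p}=(\alpha\tau)^{2p}=1.
\end{equation}
It also follows that $\la\sigma,\alpha\ra$ contains the translation by $e_0$ (for $p=2$
this translation is $\alpha$ itself). Identifying $E$ with its translation group, we
have $H=E\rtimes D$.

The group $H$ acts on the group algebra $\FF_pE$ by permuting the basis
$\{[x]\mid x\in E\}$. Thus $D$ acts by algebra automorphisms, and $x\in E$ acts as
multiplication by $[x]$. Put $z_i=[e_i]-1$. Since $[-e_i]-1=-[-e_i]z_i$, the ideal
$\mathfrak a$ generated by all $z_i^2$ and $z_iz_{i+1}$ is $H$-invariant. Let
\[
Q=\FF_pE/\mathfrak a,\qquad W=\la1,z_{-1},z_0,z_1\ra\leq Q,\qquad
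W_0=\la1,z_0,z_1\ra\leq Q,
\]
where we also write $z_i$ for the image of $z_i$ in $Q$.

\begin{lemma}\label{lem:Q}
With the notation above, the following hold.
\begin{enumerate}
\item[(a)] $W$ has dimension $4$ and is invariant under $\sigma$ and $\alpha$, while
$W_0=W\cap W^\tau$ is invariant under $\tau$ and $\alpha$.
\item[(b)] $\dim C_Q(E)\geq(1.3)^{m-4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\FF_pE=\FF_p[z_0,\dots,z_{m-1}]/(z_0^p,\dots,z_{m-1}^p)$. So a basis for $Q$ is
given by the monomials $\prod_{i\in X}z_i$, where $X$ runs over the independent sets
of the cycle on $\{0,\dots,m-1\}$. In $Q$, the elements $\tau,\sigma$ fix $1$, and
\[
z_i^\tau=-z_{1-i},\qquad z_i^\sigma=-z_{-i},\qquad 1^\alpha=1+z_0,\qquad
z_i^\alpha=-z_i\ \text{ for }|i|\leq1.
\]
This proves (a).

If $X$ is a maximal independent set, then its monomial is annihilated by every
$z_i$ and so is fixed by $E$. The maximal independent sets containing $0$ correspond
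to the compositions of $m$ into parts $2$ and $3$. Their number $c_m$ satisfies
$c_m=c_{m-2}+c_{m-3}$, with $c_2=c_3=c_4=1$. Since $(1.3)^3<1.3+1$, part (b) follows by
induction.
\end{proof}

\subsection{The graphs}
Let $\ell=3$ if $p=2$, and $\ell=2$ if $p$ is odd. The group $\La'$ has index $2^k$ in
$\La$ and is free of finite rank, so it is residually a finite $\ell$-group. Fix,
independently of $m$, a characteristic subgroup $L_2$ of $\La'$ of $\ell$-power index
which contains no nontrivial element of length at most six. Put
\[
L_1=\bigcap_{j\in\ZZ_k}\ker\pi_j,\qquad L=L_1\cap L_2.
\]
Then $L$ is normal and $\rho$-invariant, $\Sigma(L)$ has girth at least seven, and
\begin{equation}\label{eq:size}
|\La:L|\leq|\La:L_2|\,(4mp^m)^k.
\end{equation}
The second choice of $J$ in the following construction is used only in
Section~\ref{sec:vt}.

\begin{construction}\label{con:main}
Let $J=\ZZ_k$, or let $k=3$ and $J=\{0\}$. Let $Y=(W^*)^J$, where $W^*$ is the dual space
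of $W$. Define $\Ga$ to have vertex set $(\La/L)\times Y$, and join $(g,y)$ to
$(s_ig,y')$ by an edge of \emph{colour} $i$ if, for every $j\in J$,
\[
y'_j(w)=y_j(w^h)\quad\text{for all $w\in W\cap W^h$, where $h=\pi_j(s_i)$.}
\]
\end{construction}

The condition is symmetric because $h^2=1$. It is written out in Table~\ref{tbl},
where $(f,a,b,c)$ are the values of $y_j$ at $(1,z_{-1},z_0,z_1)$. Each vertex lies on
$p$ edges of each colour in $J$, and on one edge of each other colour. We call
$\{g\}\times Y$ the \emph{fibre} over $g$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{lll}
$i-j$ & $\pi_j(s_i)$ & $y'_j$, given that $y_j=(f,a,b,c)$\\ \hline
$0$ & $\tau$ & $(f,\,a',\,-c,\,-b)$, with $a'$ arbitrary\\
$1$ & $\sigma$ & $(f,\,-c,\,-b,\,-a)$\\
$2$ & $\alpha$ & $(f+b,\,-a,\,-b,\,-c)$\\
otherwise & $1$ & $(f,\,a,\,b,\,c)$\\ \hline
\end{tabular}
\end{center}
\caption{Edges of colour $i$ in Construction~\ref{con:main}}\label{tbl}
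\end{table}

A \emph{section} is a map $\xi:\La/L\to Y$, $g\mapsto\xi_g$, such that $(g,\xi_g)$ and
$(s_ig,\xi_{s_ig})$ are adjacent for all $g$ and $i$. The sections form a vector space
$N$, which acts on $\Ga$ by $(g,y)\mapsto(g,y+\xi_g)$. We have $N=\bigoplus_{j\in J}N_j$,
where $N_j$ consists of the sections with values in the $j$th summand of $Y$. The
group $\La/L$ acts on $\Ga$ by right multiplication on the first coordinate, and
normalises each $N_j$. Put
\[
G=N\rtimes(\La/L)\leq\Aut(\Ga).
\]
Thus $\Sigma(L)$ is the quotient of $\Ga$ by the orbits of $N$, as we see in
Lemma~\ref{lem:trans}. For $j\in J$, each $\varphi\in Q^*$ gives a section in $N_j$, namely
\begin{equation}\label{eq:section}
\xi_g(w)=\varphi(w^{\pi_j(g)})\qquad(w\in W).
\end{equation}

Let $F_j,A_j,B_j,C_j$ be the coordinate axes of $Y$ corresponding to $f,a,b,c$ in the
$j$th summand, and take these to be zero if $j\notin J$. For a subspace $X$ of $Y$, let
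$T_iX$ be the subspace of all $y'$ such that $(s_i,y')$ has a neighbour in
$\{1\}\times X$.

\begin{lemma}\label{lem:axes}
Let $\mathcal L$ be a set of subspaces of $Y$ which contains $0$ and is closed under
sums, intersections and all the $T_i$. Then $\mathcal L$ contains every coordinate
axis.
\end{lemma}

\begin{proof}
Let $j\in J$, and note that $j,j+1,j+2$ are distinct. We use Table~\ref{tbl}. First,
$A_j=T_j0$. Next, $C_j$ is the intersection of
\[
T_{j+1}A_j=C_j+A_{j+1}\quad\text{and}\quad
T_{j+2}(C_j+A_{j+1})=C_j+C_{j+1}+A_{j+2},
\]
and $B_j$ is the intersection of
\[
T_jC_j=A_j+B_j\quad\text{and}\quad T_{j+1}(A_j+B_j)=B_j+C_j+A_{j+1}.
\]
Finally let $X=B_j+T_{j+2}B_j=F_j+B_j+A_{j+2}$. Both $T_jX$ and $T_{j+3}X$ contain $F_j$.
The $B_j$-coordinate vanishes on $T_jX$, and the $A_{j+2}$-coordinate vanishes on
$T_{j+3}X$. Hence $F_j=X\cap T_jX\cap T_{j+3}X$.
\end{proof}

\begin{lemma}\label{lem:trans}
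The graph $\Ga$ is connected, the $N$-orbits are the fibres, and $G$ is
vertex-transitive. If $J=\ZZ_k$ then $\Ga$ is arc-transitive of valency $kp$.
\end{lemma}

\begin{proof}
Let $(1,y)$ and $(s_i,y')$ be adjacent, let $j\in J$, and put $h=\pi_j(s_i)$. The
functionals $y_j$ on $W$ and $w\mapsto y'_j(w^h)$ on $W^h$ agree on $W\cap W^h$, so they
have a common extension $\varphi\in Q^*$. The section \eqref{eq:section} takes the
values $y_j$ at $1$ and $y'_j$ at $s_i$. Summing over $j$, we see that $N$ is transitive
on the arcs from the fibre over $1$ to the fibre over $s_i$. Hence the $N$-orbits are
the fibres, and $G$ is transitive on the arcs of each colour. If $J=\ZZ_k$, then
$(g,(y_j)_j)\mapsto(g^\rho,(y_{j-1})_j)$ is an automorphism which adds $1$ to every
colour, so $\Ga$ is arc-transitive.

The vertices $(g,0)$ all lie in one component. Since $N$ is transitive on each
fibre, this component meets each fibre in an orbit of its stabiliser in $N$. As it
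is also invariant under $\La/L$, it has vertex set $(\La/L)\times X$ for some subspace
$X$, and $T_iX\leq X$ for all $i$. Applying Lemma~\ref{lem:axes} to the set of
subspaces of $X$ gives $X=Y$.
\end{proof}

\subsection{The full automorphism group}

\begin{lemma}\label{lem:colours}
The colour-preserving automorphisms of $\Ga$ form a subgroup of index at most $k$ in
$\Aut(\Ga)$.
\end{lemma}

\begin{proof}
Since $\Sigma(L)$ has no $4$-cycles, each $4$-cycle of $\Ga$ has two opposite vertices in
the same fibre. These are joined to one of the other two vertices by edges of a
colour $i$, and to the remaining vertex by edges of a colour $i'$. Their difference
is a nonzero element of $A_i\cap A_{i'}$, so $i=i'$. Conversely, the edges of a colour
in $J$ form disjoint copies of $K_{p,p}$. Thus two distinct edges at a vertex have the
same colour if and only if they lie on a $4$-cycle. So an automorphism $\theta$
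induces, at each vertex $x$, a permutation $\theta_x$ of the colours.

Call a path of length three \emph{reduced} if consecutive edges have different
colours, and call it \emph{ambiguous} if in addition there is a second reduced path
of length three with the same ends. Both properties are preserved by $\theta$. Since
$\Sigma(L)$ has girth at least seven, two such paths pass through the same fibres. By
linearity, a reduced path with colours $i,i',i''$ is therefore ambiguous if and only
if there is a path with these colours whose $Y$-coordinates are zero at both ends
but not everywhere. In a summand $j$ where they are not all zero, the colour $j$ must
occur twice, because the other colours act invertibly on that summand. So
$i=i''=j\in J$, and the value after the first edge is $(0,a,0,0)$ with $a\neq0$. By
Table~\ref{tbl}, the value can return to zero after the third edge if and only if
$i'\neq i+1$.

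It follows that $\theta_x$ preserves the set of pairs $(i,i')$ with $i\in J$ and
$i'\notin\{i,i+1\}$. If $J=\{0\}$ and $k=3$, this set is $\{(0,2)\}$, so $\theta_x=1$. If
$J=\ZZ_k$, then $\theta_x$ preserves the pairs $(i,i+1)$ and so is a rotation of $\ZZ_k$.
The rotations at adjacent vertices agree on the colour of the edge joining them, so
are equal. Since $\Ga$ is connected, $\theta_x$ is independent of $x$.
\end{proof}

\begin{lemma}\label{lem:index}
$|\Aut(\Ga):G|\leq k(p-1)^k$.
\end{lemma}

\begin{proof}
Let $\theta$ preserve colours, and suppose that it maps $(1,0)$ into the fibre over
$u$. A vertex over $g$ is reached from $(1,0)$ by a walk whose colours $i_1,\dots,i_t$
satisfy $s_{i_t}\cdots s_{i_1}=g$, so its image lies over $gu$. After multiplying
$\theta$ by an element of $\La/L$, we may assume that it fixes every fibre setwise. It
then maps the zero section to a section. After multiplying by an element of $N$, we
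may assume that $\theta$ fixes every vertex $(g,0)$. By Lemma~\ref{lem:colours}, it is
enough to show that there are at most $(p-1)^k$ such automorphisms.

Let $\mathcal L$ be the set of subspaces $X$ such that $\theta$ permutes the cosets of
$X$ in every fibre. This set contains $0$ and is closed under sums and
intersections. It is also closed under $T_i$, because the cosets of $T_iX$ over $s_ig$
are exactly the neighbourhoods, along edges of colour $i$, of the cosets of $X$ over
$g$. By Lemma~\ref{lem:axes}, $\mathcal L$ contains every coordinate hyperplane.
Hence $\theta$ acts on each fibre by applying to each coordinate a permutation of
$\FF_p$ which fixes $0$.

Fix $j\in J$, and let $\lambda_g,\beta_g$ be the permutations applied over $g$ to the
coordinates $f,b$ of the $j$th summand. With $g'=s_{j+2}g$, the third line of
Table~\ref{tbl} gives
\[
\lambda_{g'}(f+b)=\lambda_g(f)+\beta_g(b)\qquad\text{for all }f,b\in\FF_p.
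\]
So $\lambda_g=\beta_g=\lambda_{g'}$, and this map is additive, that is, it is
multiplication by a nonzero scalar. The other lines show that $\lambda_g$ is also
unchanged along the other edges, so the scalar is independent of $g$. The first
line now shows that $\theta$ multiplies the coordinate $c$ by this scalar, and the
second shows the same for $a$. Thus $\theta$ is determined by one nonzero scalar for
each $j\in J$.
\end{proof}

\subsection{The module of sections}
Put $M=\ker\pi_0$, and let $\La$ act on $Q$ through $\pi_0$. Since the images of $1$
under $H$ span $Q$, formula \eqref{eq:section} embeds $Q^*$ in $N_0$ as a
$\La$-submodule. To bound the number of generators we need $Q^*$ to be a quotient of
$N_0$, and this is what we now prove.

We regard $\xi\in N_0$ as a map $\La\to W^*$, and write $f_\xi(g)=\xi_g(1)$. By
Table~\ref{tbl},
\begin{equation}\label{eq:determine}
\begin{gathered}
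\xi_g(z_0)=f_\xi(s_2g)-f_\xi(g),\\
\xi_g(z_1)=-\xi_{s_0g}(z_0),\qquad \xi_g(z_{-1})=-\xi_{s_1g}(z_1),
\end{gathered}
\end{equation}
so $f_\xi$ determines $\xi$. By Lemma~\ref{lem:Q}(a) and induction on the length of $u$,
\begin{equation}\label{eq:transport}
\xi_{ug}(w)=\xi_g(w^u)
\end{equation}
whenever $u$ is a word not involving $s_0$ and $w\in W$, or $u$ is a word not involving
$s_1$ and $w\in W_0$.

\begin{lemma}\label{lem:fixed}
$C_{N_0}(M)=Q^*$.
\end{lemma}

\begin{proof}
Clearly $M$ fixes $Q^*$. Conversely let $\xi\in C_{N_0}(M)$, so that we may index its
values by $g\in H$. Since $f_\xi(\sigma g)=f_\xi(\tau g)=f_\xi(g)$, and $D$ is the
stabiliser in $H$ of $0\in E$, there is a linear functional $\varphi$ on $\FF_pE$ with
$f_\xi(g)=\varphi(1^g)$. By \eqref{eq:determine},
\[
\xi_g(z_0)=\varphi(z_0^g)\quad\text{and}\quad\xi_g(z_1)=-\varphi(z_0^{\tau g}),
\]
where the arguments of $\varphi$ are computed in $\FF_pE$.

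Let $t\in\la\sigma,\alpha\ra$ be the translation by $e_0$. It fixes $z_0$ and $z_1$ in $Q$,
so \eqref{eq:transport} gives $\xi_{tg}(z_i)=\xi_g(z_i)$ for $i=0,1$. In $\FF_pE$ we have
$v^t-v=z_0v$ for all $v$. Hence $\varphi$ vanishes on all $H$-images of $z_0^2$ and of
$z_0z_0^\tau=-[-e_1]z_0z_1$. These images span $\mathfrak a$, so $\varphi\in Q^*$. As
$f_\xi$ determines $\xi$, the section $\xi$ is the one given by $\varphi$.
\end{proof}

\begin{lemma}\label{lem:summand}
$Q^*$ is a direct summand of the $\La$-module $N_0$.
\end{lemma}

\begin{proof}
If a normal subgroup of $\La$ induces a $p'$-group on a finite $\FF_p\La$-module, then
its fixed space is a direct summand. We use this twice.

First, $L_1/L\cong L_1L_2/L_2$ is a $p'$-group. For odd $p$ this holds because $\La/L_2$
is a $2$-group. For $p=2$, as $m$ is odd, $H'=[E,\gamma]\la\gamma\ra$ and $H/H'$ is
elementary abelian of order four, with basis the images of $\sigma$ and $\alpha$, and
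$\tau H'=\sigma H'$. So $\pi_j(u)$ determines the parity of the number of occurrences
of $s_{j+2}$ in $u$. Hence $L_1\leq\La'$, and $L_1/L$ is a $3$-group.

Thus $V=C_{N_0}(L_1)$ is a direct summand of $N_0$. Since $L_1\leq M$, it is enough by
Lemma~\ref{lem:fixed} to show that $M$ induces a $p'$-group on $V$. Let
\[
S=\{u\in\La\mid f_\xi(ug)=f_\xi(g)\text{ for all }g\in\La\text{ and }\xi\in V\}.
\]
This is a subgroup containing $L_1$, and every normal subgroup of $\La$ contained in
$S$ acts trivially on $V$. By \eqref{eq:transport}, $S$ contains each word which omits
$s_0$ or omits $s_1$, and whose image under $\pi_0$ fixes $0\in E$. In particular
$s_i\in S$ for $i\neq2$.

For $j\neq0$, let $H_j$ be the image under $\pi_j$ of $S\cap\bigcap_{i\neq j}\ker\pi_i$.
This subgroup of $H$ is normalised by $\pi_j(S)$. Since $L_1\leq S$,
\begin{equation}\label{eq:inS}
\text{if $u\in M$ and $\pi_j(u)\in H_j$ for all $j\neq0$, then $u\in S$.}
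\end{equation}
Fix $j\neq0$. By \eqref{eq:orders}, the word $(s_{j+1}s_j)^{2p}$ lies in $\ker\pi_i$ for
all $i\neq j$. It omits $s_0$ or $s_1$, so it lies in $S$, and hence $\gamma^{2p}\in H_j$.
Also $\alpha=\pi_j(s_{j+2})\in\pi_j(S)$. So $H_j$ contains $[\gamma^{2p},\alpha]$, which is
the translation by $e_0-e_{2p}$.

Suppose that $p=2$. Then $\gamma^{2p}$ generates $\la\gamma\ra$, and therefore
$H_j\geq[E,\gamma]\la\gamma\ra=H'$. By \eqref{eq:inS}, $M\cap\La'\leq S$. The group
$M\La'/\La'$ is the kernel of the map $\La/\La'\to H/H'$ induced by $\pi_0$. So $M$ is
generated by $M\cap\La'$, the element $(s_0s_1)^m$, and the $s_i$ with
$i\notin\{0,1,2\}$. All of these lie in $S$, so $M$ acts trivially on $V$.

Suppose now that $p$ is odd. Choose $t\in\la s_1,s_2\ra$ such that $\pi_0(t)$ is the
translation by $e_0/2$. Then $\pi_0(ts_2t^{-1})$ fixes $0$, so $ts_2t^{-1}\in S$. Thus $S$
contains a conjugate of every $s_i$, and since $H/E$ is a $2$-group we have
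$\pi_j(S)E=H$. Hence $E\cap H_j$ is normal in $H$. It contains $e_0-e_{2p}$, and so
contains $[E,\gamma^{2p}]$. This last group is $E$, because $\la\gamma^{2p}\ra$ contains
$\gamma^m=-1$. By \eqref{eq:inS}, the normal subgroup
$\{u\in M\mid\pi_j(u)\in E\text{ for all }j\}$ of $\La$ lies in $S$. Its index in $M$ is a
power of $2$, so $M$ induces a $2$-group on $V$.
\end{proof}

\begin{lemma}\label{lem:gen}
The graph $\Ga$ of Construction~$\ref{con:main}$ satisfies
\[
\gen(\Aut(\Ga))\geq\frac{(1.3)^{m-4}}{4mk(p-1)^k}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:summand}, $G$ maps onto $Q^*\rtimes H$. The subgroup $Q^*\rtimes E$ has
index at most $4m$ in this group, and maps onto $Q^*/[Q^*,E]$, which is dual to
$C_Q(E)$. Now apply Lemmas~\ref{lem:Q}(b) and~\ref{lem:index}, together with
\eqref{eq:schreier}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}
Part (a) follows from Lemma~\ref{lem:bounded}. For part (b), write $d=kp$ and take
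$J=\ZZ_k$ in Construction~\ref{con:main}. By Lemma~\ref{lem:trans}, $\Ga$ is connected
and arc-transitive of valency $d$. By \eqref{eq:size}, it has at most
$\kappa(mp^m)^k$ vertices, where $\kappa$ depends only on $k$ and $p$.

Given a large $n$, choose the largest $m$ permitted by Notation~\ref{not:H} for which
$\kappa(mp^m)^k\leq n$. Consecutive permitted values differ by a factor of at most two,
so $m\geq(1-o(1))\ln n/(2k\ln p)$. By Lemma~\ref{lem:gen},
$\gen(\Aut(\Ga))\geq n^{\varepsilon-o(1)}$, where
\[
\varepsilon=\frac{\ln1.3}{2k\ln p}=\frac{\ln 1.3}{2d}\cdot\frac{p}{\ln p}>\frac1{3d},
\]
since $\ln1.3>0.26$ and $p/\ln p>2.7$. This completes the proof. \qed

\section{Vertex-transitive graphs}\label{sec:vt}

\noindent\emph{Proof of Corollary~\ref{cor:vt}.}\quad
The case $d\leq2$ is clear, so let $X$ be a vertex-transitive group of automorphisms of
a connected cubic graph. If a vertex stabiliser fixes all three neighbours, then
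$X$ is regular and $\gen(X)\leq3$. If it is transitive on the neighbours, then
Lemma~\ref{lem:bounded}(a) applies. Otherwise $X$ preserves a perfect matching and is
transitive on the remaining arcs. Lift $X$ to the cubic tree, and contract the edges
of the lifted matching. The lifted group acts faithfully and arc-transitively on the
resulting $4$-valent tree, with finite stabilisers. Since $X$ is a quotient of this
group, Lemma~\ref{lem:bounded}(a) gives $\gen(X)\leq10$.

Now take $k=3$, $p=2$ and $J=\{0\}$ in Construction~\ref{con:main}. Then $\Ga$ is
connected and vertex-transitive of valency four, by Lemma~\ref{lem:trans}, and has
$O(m^38^m)$ vertices. Here $m$ may be any large odd integer. Since
$\ln1.3/\ln8>1/8$, Lemma~\ref{lem:gen} gives the assertion for $d=4$.

For $d\geq5$, take the Cartesian product of $\Ga$ with $K_{d-3}$. The edges of $\Ga$ of
colour $1$ lie on no $4$-cycle, so $\Ga$ is prime with respect to the Cartesian product,
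as is $K_{d-3}$. The automorphism group of the Cartesian product of two
non-isomorphic connected prime graphs is the direct product of their automorphism
groups \cite[Chapter 6]{HIK}. So the product is connected and vertex-transitive of
valency $d$, and its automorphism group maps onto $\Aut(\Ga)$. Its order is only $d-3$
times that of $\Ga$, and the same estimate applies. \qed

\begin{thebibliography}{99}

\bibitem{BS} M. Barbieri and P. Spiga, On the number of generators of groups acting
arc-transitively on graphs, \emph{Australas. J. Combin.} 90 (2024), 187--198.
Numbering as in arXiv:2405.13603.

\bibitem{CFI} J.-Y. Cai, M. F\"urer and N. Immerman, An optimal lower bound on the
number of variables for graph identification, \emph{Combinatorica} 12 (1992),
389--410.

\bibitem{Dj} D. \v{Z}. Djokovi\'c, A class of finite group-amalgams,
\emph{Proc. Amer. Math. Soc.} 80 (1980), 22--26.

\bibitem{DM} D. \v{Z}. Djokovi\'c and G. L. Miller, Regular groups of automorphisms of
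cubic graphs, \emph{J. Combin. Theory Ser. B} 29 (1980), 195--230.

\bibitem{HIK} R. Hammack, W. Imrich and S. Klav\v{z}ar, \emph{Handbook of Product
Graphs}, second edition, CRC Press, 2011.

\bibitem{Je} S. A. Jennings, The structure of the group ring of a $p$-group over a
modular field, \emph{Trans. Amer. Math. Soc.} 50 (1941), 175--185.

\bibitem{KN} L. G. Kov\'acs and M. F. Newman, Generating transitive permutation
groups, \emph{Quart. J. Math. Oxford (2)} 39 (1988), 361--372.

\bibitem{Laz} M. Lazard, Sur les groupes nilpotents et les anneaux de Lie,
\emph{Ann. Sci. \'Ecole Norm. Sup. (3)} 71 (1954), 101--190.

\bibitem{LMM} A. Lucchini, F. Menegazzo and M. Morigi, Asymptotic results for
transitive permutation groups, \emph{Bull. London Math. Soc.} 32 (2000), 191--195.

\bibitem{Po} P. Poto\v{c}nik, A list of $4$-valent $2$-arc-transitive graphs and finite
faithful amalgams of index $(4,2)$, \emph{European J. Combin.} 30 (2009), 1323--1336.

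\bibitem{PS} P. Poto\v{c}nik and P. Spiga, Lifting a prescribed group of automorphisms
of graphs, \emph{Proc. Amer. Math. Soc.} 147 (2019), 3787--3796.

\bibitem{PSV} P. Poto\v{c}nik, P. Spiga and G. Verret, On graph-restrictive permutation
groups, \emph{J. Combin. Theory Ser. B} 102 (2012), 820--831.

\bibitem{PX} C. E. Praeger and M.-Y. Xu, A characterization of a class of symmetric
graphs of twice prime valency, \emph{European J. Combin.} 10 (1989), 91--102.

\bibitem{Tu} W. T. Tutte, A family of cubical graphs, \emph{Proc. Cambridge Philos.
Soc.} 43 (1947), 459--474.

\bibitem{VS} \emph{Vertex stabilizers of half-arc-transitive graphs}, preprint,
arXiv:2612.43225.

\end{thebibliography}

\end{document}
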